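\documentclass[a4paper,reqno]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\frq}{{\mathfrak q}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\id}{\mathrm{d}}

\begin{document}

\title{Superextensive steady heat capacity in driven lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady heat capacity, defined by the quasistatic excess heat, of $n$ interacting particles driven around a ring. For a gas of attracting particles in a uniform field we prove that it is negative and of order $n^{3/2}$ at every temperature, density and nonzero field. The heat capacity per particle thus diverges to $-\infty$. Its leading term is proportional to the variance of the dissipated heat, with a coefficient made of static averages. In a solvable case we obtain the quasipotential in closed form and the exact amplitude of the divergence.
\end{abstract}

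\maketitle

\section{Introduction}

A driven system dissipates heat all the time, but the extra heat that it absorbs during a slow change of the bath temperature is finite and defines a steady heat capacity $C$~\cite{epl}. Pe\v{s}ek, Boksenbojm and Neto\v{c}n\'y~\cite{pbn} studied this quantity for two- and three-state models. They found it negative under sufficiently strong driving and described its high- and low-temperature regimes by renormalized energy levels. Among the questions they left open are how $C$ is related to fluctuations and whether it obeys general lower bounds.

Later work has established an extended Third law~\cite{nernst} and found negative values for a weakly driven walker at low enough temperature~\cite{drazin}. Negativity has been explained as an anticorrelation between the quasipotential and the thermal response of the occupations~\cite{bogers}. Less is known about many particles. There are computations for a driven exclusion process~\cite{dolai} and for mean-field magnets, whose specific heat can diverge at a phase transition~\cite{cw}. The closest result we know concerns a harmonic chain between two baths~\cite{chain}, whose heat capacities are proportional to its length.

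Here we show that this extensivity can fail at all temperatures and without any phase transition. For a gas of $n$ particles on a ring in a uniform field $F>0$, we prove
\begin{equation}\label{headline}
 C=\bigl(\theta_n+o(1)\bigr)\,\frac{\sqrt\pi}{4}\,F\,\frac{\partial\sqrt\chi}{\partial T}\;n^{3/2},
 \qquad
 \tanh\frac{F}{2T}-o(1)\le\theta_n\le\coth\frac{F}{2T}+o(1).
\end{equation}
Here $\chi$ is the equilibrium variance of the gap between consecutive particles. For attracting particles it decreases with $T$, so that $C/n\to-\infty$ however weak the field is. We also prove that $C$ is asymptotically proportional to the variance of the dissipated heat.

The exponent $3/2$ belongs to the Kardar--Parisi--Zhang (KPZ) class~\cite{bks,kpz}. It is known for the current variance of integrable exclusion processes on a ring~\cite{dem,dpp}. To our knowledge it has not been connected with calorimetry before. Our derivation does not use the Bethe ansatz, and we credit the borrowed techniques where they enter.

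Section~\ref{sec:models} introduces the gases and their static properties. Section~\ref{sec:capacity} expresses the heat capacity and the heat variance through one bilinear form and derives its asymptotics. The consequences for the models are drawn in Section~\ref{sec:results}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Model nonequilibrium gases}\label{sec:models}

We place $n\ge4$ particles on a ring of $n+M$ sites, at most one per site. We lift their positions to $\mathbb Z$ and write $y_k$ for the position of particle $k$ minus $k$, so that $y_{k+n}=y_k+M$. The gaps $m_k=y_{k+1}-y_k\ge0$ add up to $M$. All rates and heats will depend only on the gaps, so we take $m=(m_1,\dots,m_n)$ as the state. The energy is that of the nearest-neighbor lattice gas,
\begin{equation}
 E=-J\,\#\{k:m_k=0\},
\end{equation}
which is attractive for $J>0$. With $k_B=1$ and $\beta=1/T$, the Boltzmann weight of a gap is $\omega(0)=\kappa=e^{\beta J}$ and $\omega(m)=1$ for $m\ge1$.

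A particle may jump to any vacant site between its two neighbors. The driving does work $\pm w_j$ on a jump by $\pm j$ sites, and the bath receives the heat $q=\pm w_j-\Delta E$. We assume
\begin{equation}\label{work}
 0<F\le w_j\le Fj .
\end{equation}
For a sequence $v=(v_j)$, the generators of right and left jumps are
\begin{equation}
\begin{split}
 R_vf(y)&=\sum_{k=1}^n\sum_{j=1}^{m_k}v_j\,\omega(m_k-j)\,[f(y+je_k)-f(y)],\\
 R_v^*f(y)&=\sum_{k=1}^n\sum_{j=1}^{m_{k-1}}v_j\,\omega(m_{k-1}-j)\,[f(y-je_k)-f(y)],
\end{split}
\end{equation}
where $e_k$ shifts particle $k$ and its periodic copies. The dynamics is generated by $L=R_{v^+}+R^*_{v^-}$. Unless stated otherwise we take the absorption and emission factors of a bosonic bath,
\begin{equation}\label{rates}
 v_j^-=\frac1{e^{\beta w_j}-1},\qquad v_j^+=1+v_j^- .
\end{equation}
A right jump changes two adjacent gaps from $(a,b+j)$ to $(a+j,b)$. Its rate divided by the reverse rate is $e^{\beta w_j}\omega(b)/\omega(a)=e^{\beta q}$, so local detailed balance holds.

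Let $\rho(m)\propto e^{-\beta E}=\prod_k\omega(m_k)$. We write $\langle f\rangle$ for averages and $\langle f;g\rangle$ for covariances in $\rho$. The above jump under $R_v$ and its reverse under $R_v^*$ carry the same probability flux, proportional to $v_j\omega(a)\omega(b)$. The total escape rates of the two generators also agree. Hence $R_v^*$ is the adjoint of $R_v$ in $L^2(\rho)$, and both conserve $\rho$ for every $v$, as is familiar from mass transport models~\cite{emz}. Unit jumps connect all states, so $\rho$ is the unique steady state of $L$ at any driving. The expected power supplied in state $m$ is
\begin{equation}\label{power}
 \bar w=\sum_k\sum_{j=1}^{m_k}w_j\,(v_j^+-v_j^-)\,\omega(m_k-j),
\end{equation}
and the steady dissipation is $\frq=\langle\bar w\rangle$.

Throughout, $T>0$ and $J\ne0$ are fixed, and the mean gap $u=M/n$ stays in a compact subset of $(0,\infty)$. The positive constants $c,K$ and all error terms are uniform in $u$. They are also uniform in the driving~\eqref{work}, except where we say that the driving is fixed.

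We call $A=\sum_ka(m_k)$ an \emph{additive observable} if $|a(m)|\le K(1+m)^2$. Examples are $E$, $\bar w/F$ and the total velocity under $R_1$ (that is, $v_j\equiv1$),
\begin{equation}
 G=\sum_k\sum_{j=1}^{m_k}j\,\omega(m_k-j).
\end{equation}
Let $\mathbb P_z$ make the gaps independent with law proportional to $\omega(m)z^m$. We choose $z\in(0,1)$ so that the mean is $u$, and call the variance $\chi$. The \emph{curvature} of $A$ is
\begin{equation}
 A''=\frac{\partial^2}{\partial u^2}\,\mathbb E_z\,a .
\end{equation}
With $s=z/(1-z)$ one has $u=s(1+s)/(\kappa+s)$. The means of $E$ and $G$ per particle are $-J\kappa/(\kappa+s)$ and $\sum_jjz^j=s(1+s)$. Put
\[
 p_2=s^2+2\kappa s+\kappa,\qquad p_3=s^3+3\kappa s^2+3\kappa s+\kappa .
\]
Then $\id u/\id s=p_2/(\kappa+s)^2$, and differentiation gives
\begin{equation}\label{curv}
 \chi=\frac{s(1+s)p_2}{(\kappa+s)^2},\qquad
 E''=-\frac{2J\kappa(\kappa+s)^3}{p_2^3},\qquad
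 G''=\frac{2(\kappa+s)^3p_3}{p_2^3}>0 .
\end{equation}
The function $I(u,\beta)=u\log z-\log\sum_m\omega(m)z^m$ satisfies $\partial_u^2I=1/\chi$, and $\partial_\beta I$ is the energy per particle. Exchanging the derivatives, we get at fixed $u$
\begin{equation}\label{maxwell}
 \frac{\partial\chi}{\partial T}=\beta^2\chi^2E'' ,
\end{equation}
which has the sign of $-J$.

\subsection{Model I: Gas in a uniform field}

In the first model $w_j=Fj$, so the work is force times displacement and $\bar w=FG$. At $J=0$ the dynamics would be the multiparticle hopping model of Sasamoto and Wadati~\cite{sw}.

We also consider a \emph{Metropolis variant}, in which~\eqref{rates} is replaced by $v_j^+=1$ and $v_j^-=e^{-\beta Fj}$. It will turn out to be solvable on the line
\begin{equation}\label{line}
 e^{-\beta F}+e^{-\beta J}=1 .
\end{equation}
There it is, up to a reflection, a degenerate case of the $q$-Hahn process of Barraquand and Corwin~\cite{bc}. For any $F,J>0$ exactly one temperature lies on this line.

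\subsection{Model II: Gas of fuelled particles}

In the second model $w_j=F$, as for motors that consume one fuel molecule per forward jump. The power is then an affine function of the energy,
\begin{equation}\label{affine}
 \bar w=F\bigl[M+(\kappa-1)(n+E/J)\bigr].
\end{equation}

\section{Steady heat capacity}\label{sec:capacity}

We use the definition of~\cite{epl,pbn}. If $\bar q$ is the expected heat flux in a given state, the quasipotential solves $LV=\frq-\bar q$ with $\langle V\rangle=0$, and $C=\sum_mV(m)\,\partial_T\rho(m)$. Here $\bar q=\bar w-LE$, so that
\[
 V=E-\langle E\rangle+\breve V,\qquad \breve V=(-L)^{-1}(\bar w-\frq),
\]
with the inverse taken on functions of mean zero. Introduce the bilinear form
\[
 B(f,g)=\bigl\langle f\,;(-L)^{-1}(g-\langle g\rangle)\bigr\rangle .
\]
Since $\partial_T\rho=\beta^2(E-\langle E\rangle)\rho$, we have
\begin{equation}\label{CB}
 C=C_{\rm eq}+\beta^2B(E,\bar w),\qquad C_{\rm eq}=\beta^2\langle E;E\rangle .
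\end{equation}

The same form controls the fluctuations of the heat $Q_t$ dissipated up to time $t$. The process $Q_t+V(m(t))-\frq t$ is a martingale with jumps $\pm w_j+\Delta\breve V$. Hence $\sigma^2=\lim_{t\to\infty}t^{-1}\Var Q_t$ is the sum of the squared jumps weighted with their steady fluxes. The mixed term in the square is $2\langle R_{v^+w}\breve V\rangle-2\langle R^*_{v^-w}\breve V\rangle$, which vanishes because both generators conserve $\rho$. What remains is
\begin{equation}\label{sigmaB}
 \sigma^2=\sigma_0^2+2B(\bar w,\bar w),\qquad
 \sigma_0^2=\Bigl\langle\sum_k\sum_{j=1}^{m_k}w_j^2\,(v_j^++v_j^-)\,\omega(m_k-j)\Bigr\rangle .
\end{equation}

The rest of this section proves the following statement. \emph{For the rates~\eqref{rates} and any additive observables $A_1,A_2$,}
\begin{equation}\label{main}
 B(A_1,A_2)=\theta_n\,\frac{\sqrt\pi}{8}\,\chi^{3/2}n^{3/2}
 \Bigl[\frac{A_1''A_2''}{G''}+O(\delta_n)\Bigr],\qquad \delta_n=n^{-1/4}\log n ,
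\end{equation}
\emph{where $\theta_n$ does not depend on the observables and satisfies}
\begin{equation}\label{theta}
 (1-o(1))\,\Lambda^{-1}\le\theta_n\le(1+o(1))\,\Lambda,\qquad \Lambda=\coth\frac{\beta F}{2}.
\end{equation}
After a static estimate, we solve the Poisson equation for $R_1$ exactly. We then compare $L$ with $R_1$, and finally reduce every additive observable to a multiple of $G$.

\subsection{Conditional averages}

Adding an affine function of $m$ to $a$ shifts $A$ by a constant and does not change $A''$. We may therefore assume $\mathbb E_za=\mathbb E_z(am)=0$. Let $Y_\ell=m_1+\dots+m_\ell$ and
\[
 \bar a_\ell(t)=\mathbb E_z[a(m_1)\,|\,Y_\ell=t].
\]
This function does not depend on $z$. It is also the conditional average in $\rho$, given $Y_\ell=t$ and the other gaps. We need the second-order equivalence of ensembles in the form
\begin{equation}\label{equiv}
 \ell\,\bar a_\ell(t)=\tfrac12A''(x^2-\chi)+O\bigl(\ell^{-1/2}(1+|x|)^7\bigr),\qquad x=\frac{t-\ell u}{\sqrt\ell},
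\end{equation}
for all $\ell\ge1$ and $t\ge0$. Estimates of this kind are standard~\cite{gj}, but we include the argument.

Fix a small $\epsilon>0$. If $|t/\ell-u|\ge\epsilon$, then $\sqrt\ell\le|x|/\epsilon$ and $|\bar a_\ell(t)|\le K(1+t)^2\le K(1+|x|)^4$, so~\eqref{equiv} is trivial. Otherwise we may assume that $\ell$ is large, and we choose $\mu$ so that $\mathbb P_{ze^\mu}$ has mean $t/\ell$. Then $\mu=x/(\chi\sqrt\ell)+O(x^2/\ell)$, and the variance is $\chi_\mu=\chi+O(|\mu|)$. Let $\psi$ be the characteristic function of $m-t/\ell$ in this measure. Fourier inversion gives
\[
 \bar a_\ell(t)\int_{-\pi}^{\pi}\psi(\tau)^\ell\,\id\tau
 =\int_{-\pi}^{\pi}\mathbb E_{ze^\mu}\bigl[a\,e^{i\tau(m-t/\ell)}\bigr]\,\psi(\tau)^{\ell-1}\,\id\tau .
\]
Away from $\tau=0$ we have $|\psi|\le1-c$, so that part is exponentially small. Near $\tau=0$ the right integrand equals $h(\mu+i\tau)\psi^\ell$, where $h(\zeta)=\mathbb E_{ze^\zeta}a$ is analytic in a fixed complex disc. There
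\[
 h(\zeta)=\tfrac12\chi^2A''\zeta^2+O(|\zeta|^3),\qquad
 \psi^\ell=e^{-\ell\chi_\mu\tau^2/2}+O\bigl(\ell|\tau|^3e^{-c\ell\tau^2}\bigr).
\]
After division by $\int\psi^\ell$, the integrals of $\tau\psi^\ell$, $\tau^2\psi^\ell$ and $|\tau^3\psi^\ell|$ are therefore $O(\ell^{-1})$, $(\ell\chi_\mu)^{-1}+O(\ell^{-3/2})$ and $O(\ell^{-3/2})$. Consequently
\[
 \bar a_\ell(t)=\tfrac12\chi^2A''\bigl(\mu^2-(\ell\chi)^{-1}\bigr)+O\bigl(\ell^{-3/2}(1+|x|)^3\bigr),
\]
which proves~\eqref{equiv}.

The same bounds on $\psi$, at $\mu=0$, give the local limit theorem
\[
 \mathbb P_z(Y_\ell=t)=(2\pi\chi\ell)^{-1/2}\bigl[e^{-x^2/2\chi}+o(1)\bigr]
\]
uniformly in $t$. Under $\rho$, the first $\ell$ gaps have the density $\mathbb P_z(Y_{n-\ell}=M-t)/\mathbb P_z(Y_n=M)$ with respect to $\mathbb P_z$, where $t$ is their sum. This has two consequences.

(i) For $\ell\le3n/4$ the density is bounded by $K$. Splitting the ring into two halves, we find $C_{\rm eq}=O(n)$. At fixed driving we also get $\frq=O(n)$ and $\sigma_0^2=O(n)$.

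(ii) The variables
\[
 \xi_k=\frac{Y_k-ku}{\sqrt{\chi k(n-k)/n}},\qquad 0<k<n,
\]
have uniformly bounded moments of every order, by (i) applied to the shorter of the two blocks. They become standard normal as $\min(k,n-k)\to\infty$.

\subsection{A solvable quasipotential}

Take a second configuration $\tilde y$ with the same $n$ and $M$, and put
\[
 \Gamma(y,\tilde y)=\max_k\,(y_k-\tilde y_k).
\]
The dynamics $R_1$ can be realized by applying, for each $k$ and each integer $i\ge0$, the map $y_k\mapsto\max(y_k,y_{k+1}-i)$ at rate $\omega(i)$. Likewise, $R_1^*$ is realized by $\tilde y_{k+1}\mapsto\min(\tilde y_{k+1},\tilde y_k+i)$ at rate $\omega(i)$. Only maps with $i<M$ have any effect. Both maps turn $\Gamma$ into $\max(\Gamma,\,y_{k+1}-\tilde y_k-i)$. Hence \emph{$R_1$ acting on $y$ and $R_1^*$ acting on $\tilde y$ give the same result on $\Gamma$.}

Now let the gaps of $\tilde y$ be independent of $y$ and distributed as $\rho$, and denote that average by $\langle\cdot\rangle^\sim$. Define the function of the gaps
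\begin{equation}\label{U}
 U(m)=\Bigl\langle n\Gamma(y,\tilde y)+\sum_{k=1}^n\tilde y_k\Bigr\rangle^{\!\sim}-\sum_{k=1}^ny_k .
\end{equation}
The expression inside the average depends on $\tilde y$ only through its gaps. Applying $R_1^*$ to it in $\tilde y$ therefore gives zero on average, which says $\langle nR_1^*\Gamma\rangle^\sim=\langle G\rangle$. Together with the duality and $R_1\sum_ky_k=G$, this yields
\begin{equation}\label{poisson}
 R_1U=\langle G\rangle-G .
\end{equation}
Similar averages over an independent stationary profile appear for the totally asymmetric exclusion process~\cite{mp} and for the KPZ equation on a torus~\cite{dgk}.

For $J>0$ the same $U$ solves a second Poisson equation. Let $\nu=1-1/\kappa$ and $v_j=\nu^j$, so that $\sum_{j\ge m}\nu^j=\kappa\nu^m$. Then $R_v^*$ is realized by $y_k\mapsto\max(y_k-j,y_{k-1})$ and $R_v$ by $\tilde y_k\mapsto\min(\tilde y_k+j,\tilde y_{k+1})$, each at rate $\nu^j$ for $j\ge1$. We have
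\[
 y_{k-1}-\tilde y_k\le y_{k-1}-\tilde y_{k-1},\qquad
 y_k-\tilde y_{k+1}\le y_{k+1}-\tilde y_{k+1}.
\]
Thus either map acts on $\Gamma$ as if its $k$th entry were lowered by $j$. The argument leading to~\eqref{poisson} now gives
\begin{equation}\label{poisson2}
 R_v^*U=G_\nu-\langle G_\nu\rangle,\qquad G_\nu=\sum_k\sum_{j=1}^{m_k}j\nu^j\omega(m_k-j).
\end{equation}

Next we compute the covariance of $U$ with an additive observable. In terms of the partial sums $X_k=Y_k-\tilde Y_k$, with $X_0=X_n=0$,
\[
 U=\Bigl\langle n\max_{0\le k\le n}X_k-\sum_{k=1}^nX_k\Bigr\rangle^{\!\sim}.
\]
We use the combinatorial identity of Kac~\cite{kac}. It states that, for any $n$ real increments, $\max(0,X_1,\dots,X_n)$ and $\sum_{k=1}^n\max(X_k,0)/k$ have the same average over all orderings of the increments. It applies here because the weight $(A(m)-\langle A\rangle)\rho(m)\rho(\tilde m)$ is invariant under simultaneous permutations of $m$ and $\tilde m$. By that symmetry and $X_n=0$, each $X_k$ has weighted mean zero, and $|X_k|$ and $|X_{n-k}|$ have equal weighted means. We can thus replace $\max(X_k,0)$ by $|X_k|/2$ and symmetrize in $k$:
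\begin{equation}\label{kacformula}
 \langle A;U\rangle=\frac{n^2}{4}\sum_{k=1}^{n-1}\frac{\langle A;|Y_k-\tilde Y_k|\rangle}{k(n-k)} .
\end{equation}
On the right both copies are averaged, and $A$ is evaluated on the first.

Given $Y_k=t$, the average of $A$ is $k\bar a_k(t)+(n-k)\bar a_{n-k}(M-t)$. By~\eqref{equiv} this equals
\[
 \tfrac12\chi A''(\xi_k^2-2)+O\bigl(k_*^{-1/2}(1+|\xi_k|)^7\bigr),\qquad k_*=\min(k,n-k).
\]
It follows that
\[
 \langle A;|Y_k-\tilde Y_k|\rangle=\sqrt{\frac{\chi k(n-k)}{n}}\,
 \Bigl[\tfrac12\chi A''\,\langle\xi_k^2;|\xi_k-\tilde\xi_k|\rangle+O(k_*^{-1/2})\Bigr].
\]
By (ii), the last covariance is bounded and tends, as $k_*\to\infty$, to its value $1/\sqrt\pi$ for independent standard normal variables. The sum $\sum_k[k(n-k)]^{-1/2}$ tends to $\pi$, and terms with bounded $k_*$ do not contribute to this limit. We conclude that
\begin{equation}\label{AU}
 \langle A;U\rangle=\Bigl[\frac{\sqrt\pi}{8}\,\chi^{3/2}A''+o(1)\Bigr]n^{3/2}.
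\end{equation}

\subsection{Comparison of dynamics}

Write $L=-\mathcal S+\mathcal A$ with $\mathcal S$ symmetric and $\mathcal A$ antisymmetric in $L^2(\rho)$. For the rates~\eqref{rates} we have $v^+_j-v^-_j=1$. Hence $\mathcal A=(R_1-R_1^*)/2$ is also the antisymmetric part of $R_1$. The symmetric part has the quadratic form
\begin{equation}\label{dirichlet}
 \mathcal D(f)=\langle f\,\mathcal Sf\rangle=\frac12\Bigl\langle\sum_k\sum_{j=1}^{m_k}\Lambda_j\,\omega(m_k-j)\,[f(y+je_k)-f(y)]^2\Bigr\rangle,
\end{equation}
where $\Lambda_j=v_j^++v_j^-=\coth(\beta w_j/2)$. By~\eqref{work} and $\tanh jx\le j\tanh x$,
\begin{equation}\label{Lambdaj}
 \max(1,\Lambda/j)\le\Lambda_j\le\Lambda .
\end{equation}
If $\mathcal S_0$ is the corresponding operator for $R_1$, then $\mathcal S_0\le\mathcal S\le\Lambda\mathcal S_0$.

We now compare resolvents, in the spirit of~\cite{resolvent}. On functions of mean zero, the symmetric part of $(\mathcal S-\mathcal A)^{-1}$ is
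\[
 (\mathcal S-\mathcal A)^{-1}\mathcal S(\mathcal S+\mathcal A)^{-1}=(\mathcal S+\mathcal A^*\mathcal S^{-1}\mathcal A)^{-1}.
\]
Replacing $\mathcal S$ by $\mathcal S_0$ changes the positive operator $\mathcal S+\mathcal A^*\mathcal S^{-1}\mathcal A$, and hence its inverse, by at most a factor $\Lambda$ in either direction. By~\eqref{poisson} this means
\begin{equation}\label{compare}
 \Lambda^{-1}\langle G;U\rangle\le B(G,G)\le\Lambda\,\langle G;U\rangle .
\end{equation}
We define $\theta_n$ by $B(G,G)=\theta_n(\sqrt\pi/8)\chi^{3/2}G''n^{3/2}$. Then~\eqref{theta} follows from~\eqref{AU} and~\eqref{compare}.

\subsection{Reduction to one observable}

We show that an additive observable with $A''=0$ satisfies, for every $f$,
\begin{equation}\label{small}
 |\langle A;f\rangle|\le\eta\,\mathcal D(f)^{1/2},\qquad \eta=K\sqrt{n/\Lambda}\,\log n .
\end{equation}
The proof adapts the multiscale argument of Gon\c{c}alves and Jara~\cite{gj}. Let $\Var_kf$ be the variance of $f$ when particle $k$ is resampled with all other particles fixed.

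\emph{One particle.} If $m_{k-1}+m_k=r\ge1$, particle $k$ has $r+1$ possible positions, with weights $\kappa,1,\dots,1,\kappa$. Their probabilities $\pi(i)$ are at most $K/r$. Write
\[
 \Var_kf=\sum_{i<i'}\pi(i)\pi(i')[f(i')-f(i)]^2 .
\]
By~\eqref{Lambdaj}, $\pi(i')\le(K/\Lambda)\Lambda_{i'-i}\,\omega(r-i')$. Comparison with~\eqref{dirichlet} gives
\begin{equation}\label{onesite}
 \sum_k\langle\Var_kf\rangle\le\frac K\Lambda\,\mathcal D(f).
\end{equation}

\emph{One block.} Fix the sum of $\ell\ge2$ consecutive gaps, and fix all other gaps. Consider the reversible dynamics that resamples each of the $\ell-1$ inner particles at rate one. We bound its spectral gap by a known coupling argument~\cite{wilson}.

If the neighbors of a particle are at $y_-<y_+$, its new position has the distribution function
\[
 \frac{\kappa+y-y_-}{2\kappa+y_+-y_--1},\qquad y_-\le y<y_+ .
\]
This decreases with $y_+$, so the new position increases stochastically with $y_+$. By reflection it also increases with $y_-$, and the case $y_-=y_+$ is trivial. All initial conditions can therefore be coupled so that their order is preserved.

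The mean new position is $(y_-+y_+)/2$. If $d_i\ge0$ is the difference between the highest and the lowest configuration at the $i$th inner particle, the mean of $\sum_id_i\sin(\pi i/\ell)$ thus decays exactly at the rate $1-\cos(\pi/\ell)\ge2/\ell^2$. The $d_i$ are integers, so the probability that the copies have not merged decays at least at that rate. This bounds the spectral gap from below, and we obtain
\begin{equation}\label{poincare}
 \langle\Var_{\rm block}f\rangle\le\frac{\ell^2}{2}\sum_{k\ \rm inner}\langle\Var_kf\rangle .
\end{equation}

\emph{All scales.} Put $A^{(\ell)}=\sum_k\bar a_\ell(m_{k+1}+\dots+m_{k+\ell})$. Then $A^{(1)}=A$ and $A^{(n)}$ is constant. Let $\ell$ run through the powers of two up to $n/2$ and then take the value $n$. Consecutive values $\ell<\ell'$ satisfy $\ell'\le4\ell$.

Since $A''=0$, \eqref{equiv} and (i) give $\langle\bar a_\ell(Y_\ell)^2\rangle\le K\ell^{-3}$ for $\ell\le n/2$. The $k$th term of $A^{(\ell)}-A^{(\ell')}$ is $\bar a_\ell$ minus its conditional average in the block of length $\ell'$. By~\eqref{poincare}, its covariance with $f$ is at most
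\[
 K\ell^{-3/2}\ell'\Bigl(\sum_{i\ \rm inner}\langle\Var_if\rangle\Bigr)^{1/2}
\]
in absolute value. Each particle is inner to fewer than $\ell'$ blocks. Summing over $k$ with the Schwarz inequality and using~\eqref{onesite}, we get
\[
 |\langle A^{(\ell)}-A^{(\ell')};f\rangle|\le K(\ell'/\ell)^{3/2}\sqrt{n/\Lambda}\;\mathcal D(f)^{1/2}.
\]
There are $O(\log n)$ scales, so~\eqref{small} follows.

To finish, write $A_i=(A_i''/G'')\,G+\hat A_i$, so that $\hat A_i''=0$. For any $g$ of mean zero, both $(-L)^{-1}g$ and $(-L^*)^{-1}g$ have $\mathcal D$ equal to $B(g,g)$. Hence~\eqref{small} gives
\[
 |B(\hat A_1,G)|,\ |B(G,\hat A_2)|\le\eta\,B(G,G)^{1/2}.
\]
It also gives $B(\hat A_2,\hat A_2)\le\eta\,B(\hat A_2,\hat A_2)^{1/2}$, and therefore $|B(\hat A_1,\hat A_2)|\le\eta^2$. By~\eqref{theta} we have $B(G,G)\ge c\,n^{3/2}/\Lambda$ for large $n$. Thus $\eta/B(G,G)^{1/2}=O(\delta_n)$, the factor $\Lambda$ having cancelled. Expanding $B(A_1,A_2)$ proves~\eqref{main}.

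\section{Results for model gases}\label{sec:results}

We insert~\eqref{main} into~\eqref{CB} and use~\eqref{maxwell}. For every driving of the form~\eqref{work} with the rates~\eqref{rates},
\begin{equation}\label{general}
 C=C_{\rm eq}+\theta_n\,\frac{\sqrt\pi}{4}\,\frac{\partial\sqrt\chi}{\partial T}
 \Bigl[\frac{\bar w''}{G''}+O(F\delta_n)\Bigr]n^{3/2},\qquad C_{\rm eq}=O(n).
\end{equation}
Suppose that the driving is fixed and that $\bar w''$ stays away from zero. Then $|C|$ is of order $n^{3/2}$, and $C$ has the sign of $\bar w''\,\partial_T\chi$. By~\eqref{sigmaB} the heat variance contains the same factor $\theta_n$, which drops out of the ratio:
\begin{equation}\label{fluct}
 C=\frac{\sigma^2}{2T^2}\Bigl[\frac{E''}{\bar w''}+O(\delta_n)\Bigr].
\end{equation}
For large $n$ this replaces the equilibrium formula $C=\langle E;E\rangle/T^2$. The heat capacity is again a variance over $T^2$, but it comes with a static coefficient that can have either sign.

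These formulas have a simple heuristic reading along the lines of~\cite{bks}. After a temperature step, the long density waves keep their old variance for a while. Each of them shifts the dissipation by an amount proportional to $\bar w''\,\delta\chi$, and the slowest ones live for a time of order $n^{3/2}$.

\subsection{Model I}

\emph{Fixed field.} Here $\bar w''=FG''$, and~\eqref{general} becomes~\eqref{headline}. For all $J>0$, $T>0$, $F>0$ and all large $n$,
\begin{equation}
 -K_F\,n^{3/2}\le C\le-c_F\,n^{3/2},
\end{equation}
with positive constants that now depend on $F$. In particular, no lower bound on $C$ that is proportional to the number of particles can hold for driven gases in general, even if its constant may depend on the temperature, density, interaction and field. For $J<0$ the divergence is to $+\infty$. In both cases~\eqref{curv} and~\eqref{fluct} give
\begin{equation}
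 \frac{2T^2C}{\sigma^2}=-\frac{J\kappa}{Fp_3}+O(\delta_n).
\end{equation}

\emph{Weak field.} The estimate~\eqref{general} is uniform in $F$, and $\Lambda^{-1}\ge c\min(1,F)$. For $J>0$ and large $n$ it implies
\[
 C\le Kn-cF\min(1,F)\,n^{3/2}.
\]
A field $F\ge Kn^{-1/4}$ therefore already makes the heat capacity negative, at any given temperature.

\emph{Solvable line.} Consider the Metropolis variant at a point of~\eqref{line}, where $e^{-\beta F}=\nu$. Then $L=R_1+R_v^*$ with $v_j=\nu^j$, and $\bar w=F(G-G_\nu)$. Adding~\eqref{poisson} and~\eqref{poisson2}, we obtain the exact quasipotential
\begin{equation}\label{exactV}
 V=E+FU-\langle E+FU\rangle .
\end{equation}
Formula~\eqref{CB} needs the quasipotential only at the temperature considered. By~\eqref{kacformula}, for every $n$ and $M$,
\begin{equation}
 C=\beta^2\langle E;E\rangle+\frac{\beta^2Fn^2}{4}\sum_{k=1}^{n-1}\frac{\langle E;|Y_k-\tilde Y_k|\rangle}{k(n-k)},
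\end{equation}
which involves equilibrium averages only. By~\eqref{AU} and~\eqref{maxwell}, at fixed $F$,
\begin{equation}\label{exactC}
 C=\Bigl[\frac{\sqrt\pi}{4}\,F\,\frac{\partial\sqrt\chi}{\partial T}+o(1)\Bigr]n^{3/2}.
\end{equation}
This is~\eqref{headline} with $\theta_n$ replaced by $1$, and it is negative since $J>0$ on the line.

\emph{Renormalized energy levels.} In~\cite{pbn} the heat capacity of small systems was approximated, in suitable regimes, by $\partial_T\langle\hat\varepsilon\rangle$ with temperature-independent renormalized levels $\hat\varepsilon$. Suppose that $\hat\varepsilon$ has normal fluctuations, $\langle\hat\varepsilon;\hat\varepsilon\rangle=O(n)$. Then $\partial_T\langle\hat\varepsilon\rangle=\beta^2\langle E;\hat\varepsilon\rangle=O(n)$, so no such energy function reproduces $C$ for our gas. On the solvable line, \eqref{exactV} shows what takes its place: the correction $FU$ to the energy involves a maximum over the whole ring.

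\subsection{Model II}

For the fuelled gas,~\eqref{affine} makes $B(E,\bar w)$ proportional to $B(\bar w,\bar w)$. Moreover, $\sigma_0^2=F\Lambda\frq$. The fluctuation relation then holds exactly at every size:
\begin{equation}
 C=C_{\rm eq}+\frac{J}{2T^2F\,(e^{\beta J}-1)}\Bigl[\sigma^2-F\frq\coth\frac{F}{2T}\Bigr].
\end{equation}
The bracket equals $2B(\bar w,\bar w)\ge0$ and its prefactor is positive. Hence $C\ge C_{\rm eq}$ for either sign of $J$. Since $\bar w''/G''=F\kappa(1-\kappa)/p_3$ is nonzero,~\eqref{general} shows that $C$ is positive and of order $n^{3/2}$ at fixed $F$.

For $J>0$, Models I and II thus have the same energy and the same steady state at all temperatures, while their heat capacities per particle diverge in opposite directions. The sign is decided by whether the dissipation is convex or concave in the mean gap.

\section{Conclusions and open problems}\label{sec:conclusion}

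We have proved that the steady heat capacity of a one-dimensional driven gas can be superextensive although its steady state is an ordinary Gibbs distribution with short-range interaction. For attracting particles in a uniform field, a negative heat capacity requires neither strong driving nor low temperature, and the heat capacity per particle is unbounded below. This rules out a general extensive lower bound, one of the possibilities left open in~\cite{pbn}. For the present class of gases, relation~\eqref{fluct} also answers the question raised there about the connection with fluctuations.

Two limitations should be stated. First, for the rates~\eqref{rates} we have only located $\theta_n$ between $\tanh(F/2T)$ and $\coth(F/2T)$. KPZ universality and~\eqref{exactC} suggest $\theta_n\to1$, but we have not proved it. Second, the comparison~\eqref{compare} relies on $v_j^+-v_j^-$ being constant. We expect the same behavior when particles hop only to adjacent sites, but that case is not covered.

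In our results the quasistatic limit is taken before the system becomes large. A calorimetric experiment on a long ring would rather probe the opposite order. The heuristic picture above then suggests a specific heat whose magnitude grows like $t^{1/3}$ with the duration $t$ of the measurement. Proving this, and deciding what happens in two dimensions, are natural next steps.

\begin{thebibliography}{99}

\bibitem{epl}
E.~Boksenbojm, C.~Maes, K.~Neto\v{c}n\'y, and J.~Pe\v{s}ek, Europhys.~Lett.~96, 40001 (2011)

\bibitem{pbn}
J.~Pe\v{s}ek, E.~Boksenbojm, and K.~Neto\v{c}n\'y, Cent.~Eur.~J.~Phys.~10, 692 (2012); arXiv:1111.5566

\bibitem{nernst}
F.~Khodabandehlou, C.~Maes, and K.~Neto\v{c}n\'y, arXiv:2207.10313;
F.~Khodabandehlou, C.~Maes, I.~Maes, and K.~Neto\v{c}n\'y, arXiv:2210.09858

\bibitem{drazin}
F.~Khodabandehlou and I.~Maes, arXiv:2204.04974

\bibitem{bogers}
L.~Bogers, F.~Khodabandehlou, and C.~Maes, arXiv:2503.15999

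\bibitem{dolai}
P.~Dolai and C.~Maes, \emph{Specific heat of a driven lattice gas}, Ann.~Phys.~(2024)

\bibitem{cw}
A.~Beyen, C.~Maes, and I.~Maes, arXiv:2307.01795;
R.~Xu, F.~Khodabandehlou, and C.~Maes, arXiv:2607.05130

\bibitem{chain}
M.~Gautama, F.~Khodabandehlou, C.~Maes, and I.~Santra, arXiv:2604.14056

\bibitem{bks}
H.~van Beijeren, R.~Kutner, and H.~Spohn, Phys.~Rev.~Lett.~54, 2026 (1985)

\bibitem{kpz}
M.~Kardar, G.~Parisi, and Y.-C.~Zhang, Phys.~Rev.~Lett.~56, 889 (1986)

\bibitem{dem}
B.~Derrida, M.~R.~Evans, and D.~Mukamel, J.~Phys.~A 26, 4911 (1993);
B.~Derrida and K.~Mallick, J.~Phys.~A 30, 1031 (1997)

\bibitem{dpp}
A.~E.~Derbyshev, A.~M.~Povolotsky, and V.~B.~Priezzhev, arXiv:1410.2874

\bibitem{emz}
M.~R.~Evans, S.~N.~Majumdar, and R.~K.~P.~Zia, J.~Phys.~A 37, L275 (2004)

\bibitem{sw}
T.~Sasamoto and M.~Wadati, Phys.~Rev.~E 58, 4181 (1998)

\bibitem{bc}
G.~Barraquand and I.~Corwin, arXiv:1501.03445

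\bibitem{gj}
P.~Gon\c{c}alves and M.~Jara, Arch.~Ration.~Mech.~Anal.~212, 597 (2014)

\bibitem{mp}
K.~Mallick and S.~Prolhac, arXiv:1805.03187

\bibitem{dgk}
A.~Dunlap, Y.~Gu, and T.~Komorowski, Comm.~Pure Appl.~Math.~76, 3104 (2023)

\bibitem{kac}
M.~Kac, Duke Math.~J.~21, 501 (1954);
F.~Spitzer, Trans.~Amer.~Math.~Soc.~82, 323 (1956)

\bibitem{resolvent}
S.~Sethuraman, Ann.~Probab.~31, 35 (2003);
C.~Landim, J.~Quastel, M.~Salmhofer, and H.-T.~Yau, Commun.~Math.~Phys.~244, 455 (2004);
J.~Quastel and B.~Valk\'o, Commun.~Math.~Phys.~273, 379 (2007)

\bibitem{wilson}
D.~B.~Wilson, Ann.~Appl.~Probab.~14, 274 (2004);
P.~Caputo, C.~Labb\'e, and H.~Lacoin, arXiv:1904.01088

\end{thebibliography}
\end{document}
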